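\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\HD}{{\mathsf D}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tor}{\operatorname{Tor}}
\begin{document}

\begin{center}
{\huge \bf Du Val Curves and Painlev\'e $\tau$-Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10mm
{\bf Abstract}
We prove the heuristic rule which reads the Painlev\'e Hamiltonians off a cubic pencil, and extend it to a correspondence between plane curves of higher degree and differential polynomials in $\tau$-functions. This determines the ideal of all differential equations of the $\tau$-functions. Apart from Picard's parameters, it is generated by bilinear equations and has only linear syzygies. We also relate the equations of bounded order to canonical curves.
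\vskip10mm

\section{Introduction}

A Painlev\'e equation lives on Okamoto's space of initial conditions \cite{Okamoto}, which is obtained from $\BP^2$ by blowing up nine points and removing an anticanonical divisor \cite{Sakai}. The equation can be recovered from this surface by holomorphy \cite{ST} or by deformation theory \cite{STT}. Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{Cubic} found a shortcut. When a parameter $\delta$ vanishes, the nine points are the base points of a pencil $\lambda F+\mu G=0$ of cubics, and $F/G$ turns out to be the Hamiltonian once the condition $\delta=0$ is forgotten. They offered this as a heuristic and confirmed the outcome in each of the eight cases. For later geometric treatments of the Hamiltonians, see \cite{KNY,DFLS,DK}.

The Hamiltonian is the logarithmic derivative of a $\tau$-function \cite{OkTau,JM}, which is known to satisfy a bilinear equation of order four (see \cite{HZ,HS}). The B\"acklund transforms of $\tau$ are indexed by exceptional curves, and pencils of curves give bilinear relations among them \cite{10E9}, \cite[Remark 5.5]{KNY}. These works produce particular equations. As far as we know, the ideal of all the equations has not been described.

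The aim of this paper is to show that the rule of \cite{Cubic} is the first case of a general correspondence, and to use this correspondence to describe that ideal. For all eight equations, with $\delta\neq0$, we prove the following.
\begin{enumerate}
\item The rule follows from one local computation (Theorem \ref{thm:flow}). The curves of degree $3n$ with multiplicity $n$ at eight of the points and $n-1$ at the ninth, called Du Val curves in \cite{ABFS}, are spanned by $\tau,\tau',\dots,\tau^{(n)}$ (Theorem \ref{thm:duval}). The cubic pencil is the case $n=1$. Multiplicity $n-m$ at the ninth point gives the differential polynomials of degree $m$ (Theorem \ref{thm:basis}).
\item The differential ideal of $\tau$ is minimally generated by one Hirota equation of each order $4,6,8,\dots$ (Theorem \ref{thm:hirota}).
\item The relations among all the $\tau$-functions and their derivatives are generated by bilinear ones, and the whole minimal free resolution is linear (Theorem \ref{thm:lattice}).
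\item The equations of $\tau$ of order at most $N$ have the Betti numbers of a general canonical curve of genus $N$ (Theorem \ref{thm:green}).
\end{enumerate}
Statements (1), (2) and (4) hold for all values of the parameters. In (3) we exclude Picard's case of $P_{\rm VI}$, which we leave open. For generic parameters the ring in (3) is the Cox ring of Okamoto's space. So (3) is a counterpart of the Batyrev--Popov conjecture on del Pezzo surfaces \cite{BP}, proved in \cite{TVV,SX}. For del Pezzo surfaces of degree at most four, linearity already fails at the second step \cite{PW}.

The main idea is that the time is the position of the eighth point on a double pole of the symplectic form. Near this point $\tau$ behaves like $\zeta e^{h\zeta}$ in suitable coordinates $\zeta,h$, and the Riemann--Roch theorem transfers identities for this elementary function to $\tau$.

In Section 2, we obtain the Hamiltonian and the $\tau$-functions, with $P_{\rm VI}$ as the example. Sections 3 and 4 treat the equations for one $\tau$-function and for all of them. The data for the degenerate cases are given in Section 5. The relation to canonical curves is the subject of Appendix A.

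\section{Procedure to obtain $\tau$-functions}

We first isolate three properties of the nine points. The rest of the argument uses only these and Sakai's description of the surfaces, so it applies to all eight cases. The configurations, and the cubics $F$ and $G$, are those of \cite{Sakai,Cubic}. Coinciding points are understood as infinitely near.

\medskip\noindent{\bf Case $P_{\rm VI}$:}
The points $P_1,\dots,P_7$ are
$$
\begin{array}{c}
(0:1:0),\quad (1:-a_2:1),\quad (1:-a_1-a_2:1),\\
(0:0:1),\quad (0:a_3:1),\quad (1:0:0),\quad (1:a_4:0).
\end{array}
$$
The points $P_8,P_9$ are infinitely near to $P_1$ along the arc $((s-1)\epsilon:1:s\epsilon-sa_0\epsilon^2)$. We have $G=xz(z-x)$ and $\omega=df\wedge dg$, with $f=z/(z-x)$ and $g=y(z-x)/xz$. Put $v=1/g$, $w=f$ and $H=F/G$. Then $\omega=dv\wedge dw/v^2$, the arc is $w=s+a_0v+O(v^2)$, and
$$
\begin{aligned}
v^2H={}&w(w-1)(w-s)+a_2(a_1+a_2)(w-1)v^2\\
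&+\big[(a_1+2a_2)w(w-1)+a_3(s-1)w+a_4s(w-1)\big]v .
\end{aligned}
$$
Let $Y$ be the blow-up of $P_1,\dots,P_7$, and let $\Gamma$ be the curve over $P_1$. The following hold with $c=a_0$, $\kappa=s(s-1)$ and $\delta=a_0+a_1+2a_2+a_3+a_4$.
\begin{itemize}
\item[(a)] $Y$ and $\omega$ do not depend on $s$, and $\omega$ has no zeros. Along an open part of a curve $\Gamma=\{v=0\}$ there are coordinates $v,w$, independent of $s$, with $\omega=\rho\,dv\wedge dw/v^2$ and $\rho=1+O(v^2)$.
\item[(b)] $P_8$ is the point $(v,w)=(0,s)$, and $P_9$ is the direction $w-s=cv$ at $P_8$, where $c$ is a constant.
\item[(c)] $F$ passes through $P_1,\dots,P_8$. For a constant $\delta$, and up to terms of second order at $P_8$,
$$v^2H=\kappa(s)\big\{(w-s-cv)+\delta v\big\}.$$
\end{itemize}
Thus $F$ passes through $P_9$ only if $\delta=0$. {\it From now on we assume $\delta\neq0$.}

Let $S$ be the blow-up of all nine points, $D=\sum m_iD_i$ the polar divisor of $\omega$, and $U=S\setminus D$. Then $D\sim-K_S$, the $D_i$ are smooth, and $D\cdot D_i=0$ for all $i$ \cite{Sakai}. Let $E$ be the curve over $P_9$, and $D_0$ the strict transform of the curve over $P_8$. The curves $D_0$ and $\Gamma$ have multiplicities $1$ and $2$ in $D$.

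Consider the Hamiltonian system of \cite{Cubic}, written with $s$ as the time:
\begin{equation}\label{eq:flow}
\partial=\frac{\partial}{\partial s}+\frac1{\delta\kappa}\Big(\frac{\partial H}{\partial g}\frac{\partial}{\partial f}-\frac{\partial H}{\partial f}\frac{\partial}{\partial g}\Big).
\end{equation}
It is holomorphic on $U\setminus E$, which is an open subset of $Y$ independent of $s$. Along $E\cap U$ we use the coordinates
$$\zeta=\delta v,\qquad h=(w-s-cv)/\zeta^2 .$$
By (a) and (c),
\begin{equation}\label{eq:eta}
\eta:=\frac{H}{\delta^2\kappa}=\frac1\zeta+h+\psi,\qquad \rho=1+\zeta^2r,
\end{equation}
where $\psi$ and $r$ are of the form $\sum_{k\ge0}\zeta^k\times(\text{polynomial in }\zeta h)$. The vector field $\partial$ spans the kernel of $\Omega=\omega+\delta\,d\eta\wedge ds$. Since
$$\omega=\delta\rho\,(d\zeta\wedge dh+\zeta^{-2}d\zeta\wedge ds),$$
the two double poles in $\Omega$ cancel:
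$$\Omega/\delta=\rho\,d\zeta\wedge dh+(r\,d\zeta+dh+d\psi)\wedge ds .$$
Hence
\begin{equation}\label{eq:local}
\rho\,\partial\zeta=1+\psi_h,\qquad \rho\,\partial h=-r-\psi_\zeta ,
\end{equation}
and $\psi_h$ is divisible by $\zeta$. We have proved the following.

\begin{thm}\label{thm:flow}
The system \eqref{eq:flow}, with $H=F/G$, is holomorphic on $U$. Moreover $\partial\zeta=1$ on $E\cap U$, and $\eta-\partial\zeta/\zeta$ is holomorphic there.
\end{thm}

The holomorphy is classical case by case \cite{Okamoto,ST}. The computation above shows why the pencil produces it.

We now regard $S$ as a surface over the algebraic closure $\BK$ of ${\mathbb C}(s)$, and $\partial$ as a derivation of $\BK(S)$. Every divisor class is defined over ${\mathbb C}(s)$, so the results below also hold with coefficients in ${\mathbb C}(s)$. For a divisor $M$, we write $H^0(M)$ for the space of functions on $S$ with poles bounded by $M$.

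An {\it exceptional curve} is a smooth rational curve $Z$ with $Z^2=-1$. It satisfies $D\cdot Z=1$. The divisor $D$ is nef, and $D+Z$ is nef with square $1$. We use the Kawamata--Viehweg theorem \cite{Laz}: if $M$ is nef and $M^2>0$, the higher cohomology of $K_S+M$ vanishes. Together with Riemann--Roch it gives, for $n\ge0$,
\begin{equation}\label{eq:RR}
h^0(nD+Z)=n+1,\qquad h^0(nD+nE)=1+\tfrac12n(n+1).
\end{equation}
In particular $H^0(D+E)$ is spanned by $1$ and $\eta$. So $h^0(D)=1$, and then $H^1(S,D)=0$.

At every point of $D_0\setminus\Gamma$, the functions $1/h$ and $\zeta h$ are local coordinates, with $D_0=\{1/h=0\}$ and $E=\{\zeta h=0\}$. We call the order of pole along $D_0$ the {\it weight}. Thus $\zeta$ has weight $-1$ and $h$ has weight $1$. By \eqref{eq:local},
\begin{equation}\label{eq:wt}
{\rm wt}(\partial\zeta-1)\le-1,\qquad {\rm wt}(\partial h)\le1 .
\end{equation}

\begin{lem}\label{lem:poles}
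{\rm(i)} If $\varphi\in H^0(D+Z)$ has a pole along $Z$, its polar divisor is exactly $D+Z$.

{\rm(ii)} At a point of $D$ lying on only one component, there are coordinates $(d,u)$ such that the component is $\{d=0\}$, $\partial d$ is holomorphic, and $d\cdot\partial u$ is a unit. In particular, $\partial$ raises the order of pole along each $D_i$ by at most one.
\end{lem}

\begin{proof}
(i) The polar divisor is nef, and equals $D+Z-N$ with $N\geq0$ supported on $D$. Intersecting with $Z$ gives $N\cdot Z=0$. So $N$ is orthogonal to $D+Z$, and the square of the polar divisor is $1+N^2\ge0$. If $N\ne0$, then $N^2<0$ by the Hodge index theorem. But $N^2$ is even because $K_S\cdot N=0$, a contradiction.

(ii) On $D_0$, take $d=1/h$ and $u=\zeta h$, and use \eqref{eq:wt}. On $D_i$ with $i\ne0$, take coordinates on $Y$ independent of $s$. Then $\omega=({\rm unit})\,d^{-m_i}\,{\rm d}d\wedge{\rm d}u$. By (i), the zero divisor of $H$ is equivalent to $D+E$ and does not contain $D_i$. It misses $D_i$, since $(D+E)\cdot D_i=0$. So $d^{m_i}H$ is a unit, and Hamilton's equations give the claim.
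\end{proof}

Let $e$ run over local equations of an exceptional curve $Z$. By the lemma, $\partial e/e$ is a local section of $\CO(D+Z)$, and two such sections differ by a section of $\CO(D)$. They therefore define a section of $\CO(D+Z)|_Z$. This bundle has degree zero, and by (ii) the section is nonzero at $Z\cap D$. So it vanishes nowhere. As $H^1(S,D)=0$, it lifts to a function $\eta_Z\in H^0(D+Z)$, unique up to adding an element of $\BK$. We define the {\it $\tau$-function of $Z$} by
$$\partial\tau_Z=\eta_Z\tau_Z,\qquad \tau_Z^{(k)}=\partial^k\tau_Z .$$
Since $\eta_Z-\partial e/e$ is holomorphic on $U$, the function $\tau_Z^{(k)}/\tau_Z$ has at most a simple pole along $Z$, and no other pole on $U$. In other words, $\tau_Z^{(k)}$ is a section of $\CO_U(Z)$. The section $\tau_Z$ vanishes exactly on $Z\cap U$, and $\tau_Z'$ has no zero there. By Theorem \ref{thm:flow} we may take $\eta_E=\eta$. We write $\tau=\tau_E$.

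\begin{thm}\label{thm:duval}
For every exceptional curve $Z$ and every $n\geq0$, the functions $\tau_Z^{(k)}/\tau_Z$ $(0\le k\le n)$ form a basis of $H^0(nD+Z)$. In particular, the polynomials $G^n\tau^{(k)}/\tau$ form a basis of the curves of degree $3n$ with multiplicity $n$ at $P_1,\dots,P_8$ and $n-1$ at $P_9$.
\end{thm}

\begin{proof}
The functions $T_k=\tau_Z^{(k)}/\tau_Z$ satisfy $T_{k+1}=\partial T_k+\eta_ZT_k$. By Lemma \ref{lem:poles} and induction, $T_k$ lies in $H^0(kD+Z)$ and has a pole of order exactly $2k$ along $\Gamma$. So the $T_k$ are independent, and \eqref{eq:RR} completes the proof.
\end{proof}

\section{Equations for one $\tau$-function}

We treat $\tau$ as transcendental over $\BK(S)$. So an {\it equation for $\tau$} is a differential polynomial over $\BK$ which vanishes for every solution of \eqref{eq:flow} and every choice of the constant factor in $\tau$. The weight of a monomial $\tau^{(k_1)}\cdots\tau^{(k_m)}$ is $k_1+\dots+k_m$.

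A function of weight $n$ on $S$ has a {\it leading form} $h^np(\theta)$, where $\theta=1/(\zeta h)$ and $p$ is rational. By \eqref{eq:wt}, $\partial$ acts on leading forms as $\partial/\partial\zeta$. The leading form of $\eta$ is $h+1/\zeta$, the logarithmic derivative of $\zeta e^{h\zeta}$. Hence the leading form of $T_k=\tau^{(k)}/\tau$ is
\begin{equation}\label{eq:tk}
t_k=h^k+kh^{k-1}/\zeta=h^k(1+k\theta).
\end{equation}

\begin{lem}\label{lem:lead}
Let $\varphi\in H^0(U,mE)$ be a nonzero function of weight $n$, with leading form $h^np(\theta)$. Then $n\geq0$, and $p$ is a polynomial with
$$\deg p\le\min(m,n),\qquad p'(0)=np(0).$$
\end{lem}

\begin{proof}
Write ${\rm div}\,\varphi+n(D+E)=P-N$, with $P,N\geq0$ having no common component. The components of $N$ are among $E$ and the $D_i$ with $i\neq0$, so they are orthogonal to $D+E$. Hence $N^2=P\cdot N\ge0$, and $N=0$ by the index theorem. Thus $\varphi\in H^0(nD+nE)$, and $n\geq0$.

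The same argument applies to any function holomorphic on $U\setminus E$. So $H^0(nD+nE)$ contains the monomials $\eta^a(\partial\eta)^b(\partial^2\eta)^e$ with $e\in\{0,1\}$ and $a+2b+3e\le n$. Up to constants, their leading forms are
$$h^{n'}(1+\theta)^{n'-j}\theta^j,\qquad 0\le j\le n'\le n,\quad j\ne1 .$$
These are independent, and by \eqref{eq:RR} the monomials form a basis. This gives $\deg p\le n$ and $p'(0)=np(0)$. Finally $h^{-n}(\zeta h)^m\varphi$ is holomorphic at $E\cap D_0$, so $\deg p\le m$.
\end{proof}

Taking $m=0$, we see that
\begin{equation}\label{eq:const}
H^0(U,\CO)=\BK .
\end{equation}

\begin{thm}\label{thm:basis}
For $m,n\ge0$, the space $\tau^mH^0(nD+mE)$ consists exactly of the homogeneous differential polynomials in $\tau$ of degree $m$ and weight at most $n$. A basis is given by those of the monomials
\begin{equation}\label{eq:basis}
\tau^{m-j}(\tau')^j\ \ (0\le j\le m),\qquad
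\tau^{m-1-j}(\tau')^j\tau^{(k)}\ \ (0\le j<m,\ k\ge2)
\end{equation}
which have weight at most $n$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:duval}, these differential polynomials lie in the space. By Lemma \ref{lem:lead}, the leading forms of a given weight $n'\ge1$ span a space of dimension at most $\min(m,n')$, and those of weight $0$ are constants. There are exactly $\min(m,n')$ monomials \eqref{eq:basis} of weight $n'$. Their polynomials $p$ are $(1+\theta)^j$ and $(1+\theta)^j(1+k\theta)$, with distinct values of $j$. They vanish to distinct orders at $\theta=-1$, so they are independent. Induction on the weight completes the proof.
\end{proof}

Let $\HD$ denote Hirota's derivative with respect to $s$. We have $\HD^{2k}(\zeta e^{h\zeta})\cdot(\zeta e^{h\zeta})=0$ for $k\ge2$, the derivative here being taken in $\zeta$. So the function $\tau^{-2}\HD^{2k}\tau\cdot\tau$ has weight less than $2k$. By the proof of Theorem \ref{thm:basis}, there is an equation
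$$B_k:=\HD^{2k}\tau\cdot\tau+(\text{bilinear terms of weight}<2k)=0\qquad(k\ge2).$$

\begin{thm}\label{thm:hirota}
The $\partial^jB_k$ $(j\ge0,\ k\ge2)$ form a basis of the bilinear equations for $\tau$, and they generate the ideal $I$ of all equations for $\tau$. No $B_k$ can be omitted, and $I$ is not finitely generated as a differential ideal.
\end{thm}

\begin{proof}
By Theorem \ref{thm:basis}, each product $\tau^{(i)}\tau^{(j)}$ with $i,j\ge2$ is a combination of products containing $\tau$ or $\tau'$. These bilinear equations reduce every differential polynomial to a combination of the independent monomials \eqref{eq:basis}. So they generate $I$.

There are $[n/2]+1$ bilinear monomials of weight $n$. For $n\geq2$, two of them occur in \eqref{eq:basis}, and for $n\le1$ all of them do. So each weight $n\geq2$ contributes $[n/2]-1$ equations. This is the number of $\partial^jB_k$ with $j+2k=n$. Their terms of top weight have the symbols $(a+b)^j(a-b)^{2k}$, which are independent. This proves the first assertion.

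The ideal $I$ has no elements of degree less than two. So the quadratic parts of any set of differential generators must generate the bilinear equations over $\BK[\partial]$. These form a free module on the $B_k$, which proves the last assertion.
\end{proof}

All the $B_k$ follow from the classical second order equation for $\eta$ if one is allowed to divide. Theorem \ref{thm:hirota} describes the ideal without any division.

For example, take $P_{\rm I}$ with $\delta=1$. Here $\eta=H=g^2-f^3-sf$, $f=x/z$, $g=y/z$ and $G=z^3$. Since $\partial\eta=-f$ and $\partial^2\eta=-2g$, the Du Val curves after the cubic $F$ are
$$G^2\tau''/\tau=F^2-xz^5,\qquad G^3\tau'''/\tau=F^3-3xz^5F-2yz^8 .$$
The first two generators of $I$ are
$$B_2=(\HD^4+4s)\,\tau\cdot\tau,\qquad B_3=(\HD^6-12s\HD^2)\,\tau\cdot\tau+96\,\tau\tau' .$$

\section{Equations for all $\tau$-functions}

We first normalize the $\tau_Z$. Let $\Lambda$ be the free abelian group on the exceptional curves, and $\Lambda_0$ the kernel of $\Lambda\to\Pic U$. Choose a homomorphism $\chi:\Lambda_0\to\BK(S)^*$ such that $\chi(\lambda)$ has divisor $\lambda$ on $U$. For $\lambda=\sum m_ZZ\in\Lambda_0$, the function $\sum m_Z\eta_Z-\partial\log\chi(\lambda)$ lies in $\BK$ by \eqref{eq:const}, and it is additive in $\lambda$. As $\BK$ is divisible, we can add elements of $\BK$ to the $\eta_Z$ so that it always vanishes. We may then impose
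$$\prod\tau_Z^{m_Z}=\chi(\lambda)\qquad(\lambda\in\Lambda_0),$$
which is a consistent choice of the integration constants. Let $\CA$ be the $\BK$-algebra generated by all the $\tau_Z^{(k)}$. It is graded by $\Pic U$, and its piece of class $L$ is a subspace of $H^0(U,L)$. We put $\deg L=L\cdot D$, so that every $\tau_Z^{(k)}$ has degree one.

An irreducible complete curve in $U$ is called {\it nodal}. Such curves exist only for special parameters, and correspond to Riccati solutions \cite{SaTe}. A nonzero effective divisor $N$ supported on nodal curves has $N^2<0$. Otherwise the index theorem would give $N\sim kD$ with $k>0$, contradicting \eqref{eq:const}. Separating positive and negative parts, we see that the nodal curves span a negative definite lattice. By adjunction they are $(-2)$-curves.

We call $L\in\Pic U$ {\it dominant} if $\deg L\ge1$ and $L\cdot N\ge0$ for all nodal curves $N$. For the rest of this section {\it we exclude the case of $P_{\rm VI}$ with exactly four nodal curves, mutually disjoint}. This is the case of Picard's parameters $a_0=a_1=a_3=a_4=0$ and their B\"acklund transforms.

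\begin{lem}\label{lem:exc}
The dominant classes of degree one correspond bijectively to the exceptional curves. Some exceptional curve $E_*$ is disjoint from all nodal curves.
\end{lem}

\begin{proof}
Exceptional curves are dominant. Conversely, let $L$ be dominant of degree one, and lift it to $S$. By Riemann--Roch, $L+nD$ is effective for large $n$. It is then the sum of one irreducible curve of degree one, components of $D$, and nodal curves. Dropping the components of $D$, we get a lift with $L\cdot D_i\ge0$ for all $i$. Adding a multiple of $D$, we may also assume $L^2=-1$.

Now $\chi(S,L)=1$, so $L\sim Z+\Delta$, where $Z$ is irreducible of degree one and $\Delta\geq0$ is supported on $D$ and nodal curves. By adjunction,
$$-1\le Z^2=-1-2L\cdot\Delta+\Delta^2 .$$
Here $L\cdot\Delta\ge0$ and $\Delta^2\le0$, so both vanish. Thus $\Delta$ is proportional to $D$ and orthogonal to $L$. Hence $\Delta=0$ and $Z$ is exceptional.

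Suppose that $Z$ and $Z'$ have the same class $L$ on $U$. By Theorem \ref{thm:duval}, $\tau_Z$ and $\tau_{Z'}$ are both free generators of the $\BK[\partial]$-module $H^0(U,L)$. So they are proportional, and $Z=Z'$.

Let $Q\subset\Pic S$ be the orthogonal complement of the $D_i$. By \cite{Sakai}, $Q/{\mathbb Z}D$ is the root lattice $D_4$, $A_3$, $2A_1$, $A_2$, $A_1$ for $P_{\rm VI}$, $P_{\rm V}$, $P_{\rm III}^{D_6^{(1)}}$, $P_{\rm IV}$, $P_{\rm II}$ respectively. In the other cases it has no vector of square $-2$. The nodal curves give independent roots in $Q/{\mathbb Z}D$. In these lattices, every sublattice spanned by roots is primitive except $4A_1\subset D_4$, which we have excluded. So $D$ and the nodal curves form a basis of a primitive sublattice of the unimodular lattice $\Pic S$. Hence some class of degree one is orthogonal to all nodal curves, and it gives $E_*$.
\end{proof}

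Thus a dominant class of degree $m$ has the form $Z+(m-1)E_*$. Put $C=E_*\cap U$. It is an affine line, with a coordinate $u$.

\begin{lem}\label{lem:van}
If $L$ is dominant, then $H^1(U,L)=0$. If also $\deg L=1$, then $H^0(U,L)$ surjects onto the sections of $L$ over any finite subscheme of $C$.
\end{lem}

\begin{proof}
For $L=Z$ we have $H^1(U,Z)=\varinjlim H^1(S,nD+Z)=0$. The case of higher degree follows by induction from $0\to L-E_*\to L\to L|_C\to0$, since $C$ is affine.

For the second assertion we use the standard argument with Seshadri constants \cite[\S5.1]{Laz}. Fix $x_1,\dots,x_k\in C$ and $l\ge1$, and put $M=(n+1)D+Z$. Let $X$ be an irreducible curve with multiplicity $\mu\ge1$ at some $x_i$. It is not nodal, so $D\cdot X\ge1$ and $a:=M\cdot X\ge n$. Adjunction and the index theorem give
$$\mu(\mu-1)\le X^2-D\cdot X+2\le a^2/(2n+1)+1 .$$
Hence $\mu\le a\big(2/n+1/\sqrt{2n+1}\big)$. Blow up the $x_i$, with exceptional curves $F_i$. For large $n$, this bound shows that $M-(l+1)\sum F_i$ is nef, and its square is positive. By Kawamata--Viehweg, $H^1\big(S,\CO(nD+Z)\otimes\prod{\mathfrak m}_{x_i}^l\big)=0$, which gives the surjectivity.
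\end{proof}

Let $R$ be the polynomial ring over $\BK$ with one variable for each $\tau_Z^{(k)}$.

\begin{thm}\label{thm:lattice}
Except in Picard's case, the following hold.

{\rm(i)} $\CA=\BK\oplus\bigoplus H^0(U,L)$, the sum being over the dominant classes $L$. If there are no nodal curves, $\CA$ is the Cox ring of $U$.

{\rm(ii)} For every $p\ge1$, $\Tor_p^R(\CA,\BK)$ is concentrated in degree $p+1$. In particular, the ideal of all algebraic differential relations among the $\tau_Z$ is generated by bilinear ones.
\end{thm}

\begin{proof}
Let $\CA'$ be the right-hand side in (i). It is an $R$-algebra. By Theorem \ref{thm:duval} and Lemma \ref{lem:exc}, $R$ and $\CA'$ agree in degree one. We show that $\Tor_0^R(\CA',\BK)=\BK$, which gives $\CA=\CA'$, and that $\CA'$ satisfies (ii). The statement on the Cox ring then follows, because without nodal curves every nonzero effective divisor on $U$ has positive degree. Write $\tau_*=\tau_{E_*}$.

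\smallskip
{\it Step 1: restriction to $C$.}
For dominant $L$, let $V_L$ be the image of $H^0(U,L)$ in $\Gamma(C,L)\cong\BK[u]$. The kernel of this map is $\tau_*H^0(U,L-E_*)$.

If $\deg L\ge2$, then $L-E_*$ is dominant, and $V_L=\Gamma(C,L)$ by Lemma \ref{lem:van}.

Let $L=Z$ have degree one. The divisor of a section of $L-E_*$ is a sum $N$ of nodal curves with $N^2=L\cdot N\ge0$, so $N=0$. Hence the kernel is $\BK\tau_*$ if $Z=E_*$, and zero otherwise. The space $H^0(nD+Z)$ has dimension $n+1$. It restricts to a line bundle of degree $n+Z\cdot E_*$ on $E_*$. Letting $n\to\infty$, we see that $V_Z$ has finite codimension in $\Gamma(C,Z)$, and that $V_{E_*}=\Gamma(C,E_*)$.

\smallskip
{\it Step 2: reduction by $\tau_*$ and $\tau_*'$.}
By Step 1, $\CA'/\tau_*\CA'=\BK\oplus\bigoplus V_L$. The section $\tau_*'$ has no zero on $C$. So $\tau_*,\tau_*'$ is a regular sequence on $\CA'$, and dividing both $R$ and $\CA'$ by it does not change $\Tor$. By Step 1 the quotient of $\CA'$ vanishes in degrees $\ge3$. It is $\BK\oplus V\oplus W$, where
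$$V=\Big(\bigoplus_{\deg L=1}V_L\Big)\Big/\BK\tau_*',\qquad W=\bigoplus_{\deg L=1}\Gamma(C,L+E_*)/\tau_*'V_L .$$
We compute $\Tor$ by the Koszul complex. The maps $\wedge^pV\to\wedge^{p-1}V\otimes V$ are injective for $p\ge1$. So it only remains to show that
\begin{equation}\label{eq:koszul}
\wedge^{p+1}V\otimes V\longrightarrow\wedge^pV\otimes W
\end{equation}
is surjective for every $p\ge0$.

\smallskip
{\it Step 3: annihilators without common zeros.}
Identify each $\Gamma(C,L)$ with $\BK[u]$. Products of sections then become products of polynomials, up to nonzero constants. Fix dominant classes $L,L_1,\dots,L_p$ of degree one, and put $L_j'=L+L_j-E_*$. For $q_j\in V_{L_j}$, set
$$V'=\{y\in V_L\mid q_jy\in V_{L_j'}\ \text{for }j=1,\dots,p\}.$$
Thus $q_jy=0$ in $W$ for all $y\in V'$. We claim that $V'$ has no common zero if the degree of each $q_j$ is large enough in terms of $q_1,\dots,q_{j-1}$.

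Regard the dual space $\BK[u]^*$ as a $\BK[u]$-module. The annihilators $V_L^\perp$ and $V_{L_j'}^\perp$ in it are finite dimensional by Step 1. If all elements of $V'$ vanish at $u=a$, then evaluation at $a$ can be written as
\begin{equation}\label{eq:ev}
{\rm ev}_a=\ell_0+q_1\ell_1+\dots+q_p\ell_p,\qquad \ell_0\in V_L^\perp,\quad \ell_j\in V_{L_j'}^\perp .
\end{equation}
Pass to $\BK[u]^*\otimes_{\BK[u]}\BK(u)$, where ${\rm ev}_a$ becomes zero. The annihilators inject into this space. Indeed, a torsion functional factors through some $\BK[u]/(q)$, and $V_L$ and $V_{L'_j}$ surject onto this quotient by Lemma \ref{lem:van}.

If $\Phi$ and $\Phi'$ are finite dimensional $\BK$-subspaces of a vector space over $\BK(u)$, then $q\Phi\cap\Phi'=0$ for every polynomial $q$ of large degree. To see this, choose a basis over $\BK(u)$. The largest degree of a coordinate takes only finitely many values on the nonzero elements of $\Phi$ and $\Phi'$, and multiplication by $q$ raises it by $\deg q$.

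Applying this for $j=1,\dots,p$ in turn, we find that the images of $V_L^\perp$ and the $q_jV_{L_j'}^\perp$ form a direct sum. So all the $\ell_j$ in \eqref{eq:ev} vanish. This is absurd, and the claim follows.

\smallskip
{\it Step 4: conclusion.}
For such $q_j$, the space $V'$ generates the unit ideal of $\BK[u]$. So any $b\in\Gamma(C,L+E_*)$ can be written as $\sum x_iy_i$, with $y_i\in V'$ and $x_i\in\Gamma(C,E_*)=V_{E_*}$. Since $q_jy_i=0$ in $W$, the map \eqref{eq:koszul} sends
$$\sum_i x_i\wedge q_1\wedge\dots\wedge q_p\otimes y_i\quad\text{to}\quad q_1\wedge\dots\wedge q_p\otimes b .$$
Each $V_{L_j}$ is spanned by its elements of degree above any given bound. So these tensors span $\wedge^pV\otimes W$ as $L,L_1,\dots,L_p$ vary, and \eqref{eq:koszul} is surjective.
\end{proof}

\section{Degenerate cases}

It remains to check (a)--(c) in the other seven cases of \cite{Cubic}. In each of them, $P_8$ and $P_9$ are the last two points of a chain of infinitely near points along an arc $z=z(x)$ in the chart $y=1$. The curve $\Gamma$ lies over the point preceding $P_8$.

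The points $P_1,\dots,P_7$ do not involve $s$. Neither $F$ nor $P_1,\dots,P_8$ involve the parameter $a_0$ (or $a$). So $F$, which belongs to the pencil when $\delta=0$, passes through these eight points for every $\delta$. The remaining statements follow by substitution from the data below, in which $f,g$ are written in the chart $y=1$. We have $\rho=1$ except for $P_{\rm I}$.

\medskip\noindent{\bf Case $P_{\rm V}$:} Arc: $z=x+sx^2+s(s-a_0)x^3$.
$$
\begin{array}{l}
f=x/(x-z),\quad g=(x-z)/xz,\quad v=1/f,\quad w=-g,\\[1mm]
v^2H=(1-v)w(w-s)+\big((a_1+a_3)w+a_2s\big)v-a_1wv^2,\\[1mm]
\kappa=s,\quad c=a_0,\quad \delta=a_0+a_1+a_2+a_3 .
\end{array}
$$

\noindent{\bf Case $P_{\rm III}^{D_6^{(1)}}$:} Arc: $z=x+sx^3+s(b_1-a_0)x^4$.
$$
\begin{array}{l}
f=(z-x)/xz,\quad g=x/(z-x),\quad v=f,\quad w=f^2g,\\[1mm]
v^2H=w(w-s)-(a_1+b_1)wv+wv^2-a_1v^3,\\[1mm]
\kappa=s,\quad c=b_1-a_0,\quad \delta=-(a_0+a_1).
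\end{array}
$$

\noindent{\bf Case $P_{\rm III}^{D_7^{(1)}}$:} Arc: $z=sx^3-a_0sx^4$.
$$
\begin{array}{l}
f=z/x^2,\quad g=-x/z,\quad v=-f,\quad w=-f^2g,\\[1mm]
v^2H=w(w-s)+a_1wv+v^3,\qquad \kappa=s,\quad c=a_0,\quad\delta=a_0+a_1 .
\end{array}
$$

\noindent{\bf Case $P_{\rm III}^{D_8^{(1)}}$:} Arc: $z=sx^3-asx^4$.
$$
\begin{array}{l}
f=z/x,\quad g=-1/z,\quad v=f^2g,\quad w=f^3g^2,\\[1mm]
v^2H=w(w-s)-v^4/w,\qquad \kappa=s,\quad c=\delta=a .
\end{array}
$$

\noindent{\bf Case $P_{\rm IV}$:} Arc: $z=x^2+sx^3+(s^2-a_0)x^4$.
$$
\begin{array}{l}
f=x/z,\quad g=1/x,\quad v=-1/g,\quad w=g-f,\\[1mm]
v^2H=(1+vw)(w-s+a_2v)+a_1v,\\[1mm]
\kappa=1,\quad c=a_0,\quad\delta=a_0+a_1+a_2 .
\end{array}
$$

\noindent{\bf Case $P_{\rm II}$:} Arc: $z=x^3-sx^5-a_0x^6$.
$$
\begin{array}{l}
f=1/x,\quad g=-x/z,\quad v=1/f,\quad w=-g-f^2,\\[1mm]
v^2H=(1+v^2w)(w-s)+a_1v,\qquad \kappa=1,\quad c=a_0,\quad\delta=a_0+a_1 .
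\end{array}
$$

\noindent{\bf Case $P_{\rm I}$:} Arc: $z=x^3+sx^7+ax^8$.
$$
\begin{array}{l}
f=x/z,\quad g=1/z,\quad v=-f/g,\quad w=(g^2-f^3)/f,\\[1mm]
v^2H=\sigma(w-s),\quad \rho=\sigma/(2\sigma-1),\qquad \kappa=1,\quad c=\delta=-a .
\end{array}
$$
Here $\sigma=v^2f=1+O(v^4)$ satisfies $\sigma^2-\sigma+wv^4=0$.

\medskip
For $P_{\rm III}^{D_6^{(1)}}$ and $P_{\rm I}$, our $\delta$ is the negative of the one in \cite{Cubic}. The condition $\delta=0$ does not detect this sign, but holomorphy on the given surface does. The two conventions differ by relabelling $P_9$, namely by $a_0\to-a_0-2a_1$ and $a\to-a$ respectively.

\appendix
\section{Relation to canonical curves}

Fix $N\ge3$. The functions \eqref{eq:tk} with $0\le k\le N$ parametrize the tangent developable ${\mathcal T}\subset\BP^N$ of the rational normal curve. Hyperplane sections of ${\mathcal T}$ are cuspidal canonical curves of genus $N$. Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} proved the following in characteristic zero, and deduced Green's conjecture for general curves, first proved by Voisin:
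\begin{quote}
The homogeneous coordinate ring of ${\mathcal T}$ is Gorenstein of codimension $N-2$ and regularity $3$. Its Betti numbers satisfy $\beta_{p,p+1}=0$ for $p\ge[N/2]$.
\end{quote}
So its Hilbert function is $(N-1)m^2+2$ for $m\ge1$. By duality, $\beta_{p,p+2}=0$ for $p<(N-2)/2$. Hence for each $j$, at most one $\beta_{p,j}$ is nonzero. These are the Betti numbers of a general canonical curve of genus $N$. They also govern the equations for $\tau$.

\begin{thm}\label{thm:green}
Let $I_N$ be the ideal of equations for $\tau$ of order at most $N$. Give $\tau^{(k)}$ the weight $k$. Then the initial ideal of $I_N$ is the ideal of ${\mathcal T}$, and the two ideals have the same graded Betti numbers. In particular, $I_3$ is generated by one quartic, $I_4$ by one quadric and one cubic, and $I_N$ for $N\ge5$ by $(N-2)(N-3)/2$ bilinear equations.
\end{thm}

\begin{proof}
By \eqref{eq:tk}, the initial ideal is contained in the ideal of ${\mathcal T}$. To prove equality, we show that the forms of degree $m\geq1$ in $T_0,\dots,T_N$ span a space of dimension at most $(N-1)m^2+2$.

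Let $\varphi$ be such a form, of weight $n=mN-j$ as a function on $S$, with leading form $h^np(\theta)$. Let $x_0\in D_0$ be the point $\theta=-1/N$, at which $\zeta$ is a local equation of $D_0$. By \eqref{eq:tk}, every $\zeta^NT_k$ with $k\le N$ is holomorphic at $x_0$ and vanishes there. So $\zeta^{mN}\varphi$ has multiplicity at least $m$ at $x_0$, and $\zeta^n\varphi$ has multiplicity at least $m-j$. Thus $(1+N\theta)^{m-j}$ divides $p$ when $j\le m$.

Combining this with Lemma \ref{lem:lead}, the leading forms of weight $n$ span a space of dimension at most $\min(m,n,mN-n)$ for $0<n<mN$. For $n=0$ and $n=mN$ the dimension is at most $1$. These bounds add up to $(N-1)m^2+2$, as required.

Passing to an initial ideal preserves the Hilbert function and cannot decrease any $\beta_{p,j}$ \cite[\S3.3]{HH}. So $\sum_p(-1)^p\beta_{p,j}$ is the same for both ideals. For each $j$ at most one term of this sum is nonzero, and hence all the Betti numbers agree.
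\end{proof}

The quartic generating $I_3$ is the classical $\sigma$-form of the Painlev\'e equation \cite{OkTau,JM}, written in terms of $\tau$. It is thus a deformation of the discriminant of the binary cubic.

\begin{thebibliography}{99}
\bibitem{Okamoto} K.~Okamoto, \textit{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e}, Japan. J. Math. {\bf 5} (1979) 1--79.
\bibitem{Sakai} H.~Sakai, \textit{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Commun. Math. Phys. {\bf 220} (2001) 165--229.
\bibitem{ST} T.~Shioda and K.~Takano, \textit{On some Hamiltonian structures of Painlev\'e systems, I}, Funkcial. Ekvac. {\bf 40} (1997) 271--291.
\bibitem{STT} M.-H.~Saito, T.~Takebe and H.~Terajima, \textit{Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations}, J. Algebraic Geom. {\bf 11} (2002) 311--362.
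\bibitem{Cubic} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada, \textit{Cubic pencils and Painlev\'e Hamiltonians}, arXiv:nlin/0403009.
\bibitem{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, \textit{Geometric aspects of Painlev\'e equations}, J. Phys. A {\bf 50} (2017) 073001.
\bibitem{DFLS} A.~Dzhamay, G.~Filipuk, A.~Lig\c{e}za and A.~Stokes, \textit{Different Hamiltonians for differential Painlev\'e equations and their identification using a geometric approach}, arXiv:2109.06428.
\bibitem{DK} M.~Dell'Atti and T.~Kecker, \textit{Modified Painlev\'e systems with meromorphic solutions for polynomial Hamiltonians of all degrees}, arXiv:2605.21166.
\bibitem{OkTau} K.~Okamoto, \textit{On the $\tau$-function of the Painlev\'e equations}, Physica D {\bf 2} (1981) 525--535.
\bibitem{JM} M.~Jimbo and T.~Miwa, \textit{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, II}, Physica D {\bf 2} (1981) 407--448.
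\bibitem{HZ} A.~N.~W.~Hone and F.~Zullo, \textit{Hirota bilinear equations for Painlev\'e transcendents}, arXiv:1706.02341.
\bibitem{HS} T.~Hosoi and H.~Sakai, \textit{A study on the bilinear equation of the sixth Painlev\'e transcendents}, arXiv:2304.13981.
\bibitem{10E9} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada, \textit{${}_{10}E_9$ solution to the elliptic Painlev\'e equation}, J. Phys. A {\bf 36} (2003) L263--L272.
\bibitem{ABFS} E.~Arbarello, A.~Bruno, G.~Farkas and G.~Sacc\`a, \textit{Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. {\bf 91} (2016) 477--491.
\bibitem{BP} V.~V.~Batyrev and O.~N.~Popov, \textit{The Cox ring of a del Pezzo surface}, arXiv:math/0309111.
\bibitem{TVV} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco, \textit{Cox rings of degree one del Pezzo surfaces}, arXiv:0803.0353.
\bibitem{SX} B.~Sturmfels and Z.~Xu, \textit{Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. {\bf 12} (2010) 429--459.
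\bibitem{PW} J.~Park and J.~Won, \textit{Hilbert functions of Cox rings of del Pezzo surfaces}, arXiv:1508.05712.
\bibitem{Laz} R.~Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{SaTe} M.-H.~Saito and H.~Terajima, \textit{Nodal curves and Riccati solutions of Painlev\'e equations}, J. Math. Kyoto Univ. {\bf 44} (2004) 529--568.
\bibitem{AFPRW} M.~Aprodu, G.~Farkas, \c{S}.~Papadima, C.~Raicu and J.~Weyman, \textit{Koszul modules and Green's conjecture}, Invent. Math. {\bf 218} (2019) 657--720.
\bibitem{HH} J.~Herzog and T.~Hibi, \textit{Monomial Ideals}, Springer, 2011.
\end{thebibliography}
\end{document}
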